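# The maximum principal ratio of a digraph with given order and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aksoy, Chung and Peng determined the largest possible ratio between two stationary probabilities of the simple random walk on a strongly connected digraph with $n$ vertices. We determine this maximum exactly for every number $n\ge4$ of vertices and every number $m$ of arcs, and we find all extremal digraphs when $m>3n-5$. We also solve the problem under any bound on the out-degrees. The theorem of Aksoy, Chung and Peng is a special case.

## 1. Introduction

All digraphs are strongly connected and have no loops or parallel arcs. Opposite arcs are allowed. The number of vertices is $n\ge4$, so the number $m$ of arcs satisfies $n\le m\le n(n-1)$. If $\pi$ is the stationary distribution of the simple random walk on $D$, the *principal ratio* of $D$ is $\gamma(D)=\max\pi/\min\pi$. Put $L_s=1!+\dots+s!$, with $L_s=0$ for $s\le0$.

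### Previous results

Chung [2] (see also [1]) proved that $\gamma(D)\le k^{\operatorname{diam}D}$ when all out-degrees are at most $k$. Aksoy, Chung and Peng [1, Theorem 2] proved a bound that can be written as
$$\gamma(D)\le\tfrac23L_{n-1}.\tag{1}$$
They showed that exactly three digraphs attain it. These have $\binom n2+1$ or $\binom n2+2$ arcs and a vertex of out-degree $n-1$. So (1) is not sharp for any other size, or under any nontrivial bound on the out-degrees.

I know of no later strengthening of (1). Related work treats random digraphs [3, 4] and the adjacency eigenvector of undirected graphs [5, 6].

### The extremal digraphs

Both families have vertices $v_1,\dots,v_n$.

**The digraphs $H(e;S)$.** Let $e=(e_2,\dots,e_{n-1})$ with $1\le e_i\le i$, put $e_1=1$, and let $S\subseteq\{1,\dots,n-1\}$. Define
$$N^+(v_i)=\{v_1,\dots,v_{e_i-1}\}\cup\{v_{i+1}\}\quad(i<n),\qquad N^+(v_n)=\{v_l:l\in S\}.$$
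This digraph is strongly connected if $1\in S$, or if $2\in S$ and $e_2=2$. Write $e^{(k)}$ for the sequence with $e_i=\min(i,k)$.

**The digraphs $K(a,j)$.** For $1\le j\le a\le n-1$, take

- all arcs $v_i\to v_l$ with $l<i$, and all arcs among $v_1,\dots,v_a$;
- the arcs $v_i\to v_{a+1}$ for $a-j<i\le a$;
- the arcs $v_i\to v_{i+1}$ for $a<i<n$.

Let $R=\binom{n-1}2$. Each integer $0\le r<R$ can be written uniquely as
$$r=\binom{a-1}2+j-1,\qquad 2\le a\le n-1,\quad 1\le j\le a-1.$$
Call $(a,j)$ the *coordinates* of $r$. Give $r=R$ the coordinates $(n-1,n-1)$. Then $K(a,j)$ has $\binom n2+n-1+r$ arcs.

### New results

Let $\Gamma(n,m)$ be the maximum of $\gamma(D)$ over digraphs with $n$ vertices and exactly $m$ arcs. Extremal digraphs are listed up to isomorphism.

**Theorem 1.**

**(a)** If $n\le m\le2n-2$, then $\Gamma(n,m)=2^{m-n}$. If $2n-2\le m\le3n-5$, then $\Gamma(n,m)=2^{3n-4-m}\,3^{m-2n+2}$.

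**(b)** If $3n-5<m\le\binom n2$, write uniquely
$$m=kn-\binom{k+1}2+1+\beta,\qquad 3\le k\le n-2,\quad0\le\beta\le n-2-k,$$
and put $\alpha=n-1-k-\beta\ge1$. Then
$$\Gamma(n,m)=\tfrac23\Big[L_{k-2}+(k-2)!\,(k+1)^\beta\big(k^{\alpha+2}-1+\eta\big)\Big],$$
where $\eta=0$ for $k=3$ and $\eta=\max(0,k^{\alpha-1}-k)$ for $k\ge4$. Let
$$A=(2,3,\dots,k,\underbrace{k,\dots,k}_{\alpha},\underbrace{k+1,\dots,k+1}_{\beta}),$$
$$B=(2,3,\dots,k-1,\,k-1,\underbrace{k,\dots,k}_{\alpha-1},\underbrace{k+1,\dots,k+1}_{\beta+1}).$$
The extremal digraphs are exactly $H(e;\{1\})$ and $H(e;\{2\})$, where

- $e=A$ if $k=3$ or $\alpha=1$;
- $e\in\{A,B\}$ if $k\ge4$ and $\alpha=2$;
- $e=B$ if $k\ge4$ and $\alpha\ge3$.

**(c)** If $m=\binom n2+d$ with $1\le d\le n-1$, then
$$\Gamma(n,m)=\tfrac23(L_{n-1}-L_{d-2}).$$
The extremal digraphs are $H(e^{(n-1)};\{1,\dots,d\})$ and, when $d=1$, also $H(e^{(n-1)};\{2\})$.

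**(d)** If $m=\binom n2+n-1+r$, where $0\le r\le R$ has coordinates $(a,j)$, then
$$\Gamma(n,m)=\frac{n\,(n-2)!\;a^2}{j\,(a+1)!}.$$
The unique extremal digraph is $K(a,j)$.

In (b), the most balanced degree sequence is $A$. It fails to be optimal whenever $k\ge4$ and $\alpha\ge3$.

**Theorem 2.** Let $3\le k\le n-1$. If all out-degrees of $D$ are at most $k$, then
$$\gamma(D)\le\tfrac23\big[(k-2)!\,k^{\,n-k+1}+L_{k-3}\big],$$
with equality exactly for the digraphs $H(e^{(k)};S)$ with $\emptyset\ne S\subseteq\{1,2\}$. For $k=2$ the maximum is $2^{n-2}$.

The case $k=n-1$ is (1), together with its three extremal digraphs. Our proofs do not use the results of [1].

We order the vertices by a harmonic function, where [1] orders them along a shortest path. For sparse digraphs this reduces the problem to optimizing a recurrence (Sections 3 and 4). For dense digraphs it allows a comparison with a Markov chain whose out-neighbourhoods are nested (Sections 5 and 6).

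## 2. The harmonic ordering

Let $P$ be the transition matrix and let $u\ne w$. Suppose that $Pf=f$ outside $\{u,w\}$ and that $Pf(u)=f(u)+1$. Then $\pi(Pf-f)=0$ gives
$$\pi(u)/\pi(w)=f(w)-Pf(w).\tag{2}$$
This is a form of the standard relation between stationary and escape probabilities; see [7, Chapter 2].

Fix $D$ and distinct vertices $u,w$ with $\gamma(D)=\pi(u)/\pi(w)$. Let $h(v)$ be the probability that the walk from $v$ hits $w$ before $u$, so that $h(u)=0$ and $h(w)=1$. Strong connectivity gives $Ph(u)>0$, and (2) applies to $x=h/Ph(u)$.

List the vertices as $v_1,\dots,v_n$ in nondecreasing order of $x$. Among vertices with equal values, put those with larger distance to $w$ first. Write $x_i=x(v_i)$. This ordering has three properties.

- We have $v_n=w$.
- The vertex $u$ is the last one with value $0$, because every path to $w$ from another such vertex passes through $u$. Write $u=v_z$.
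- Every $v_i$ with $i<n$ has a later out-neighbour. This is clear if some out-neighbour has a larger value, as happens for $u$. Otherwise harmonicity forces all out-neighbours to have value $x_i$, and one of them is closer to $w$.

For $i<n$, let $o_i\ge1$ and $b_i\le i-1$ be the numbers of later and earlier out-neighbours of $v_i$. We call the corresponding arcs *forward* and *backward*. Since $x$ is nondecreasing,
$$\sum_{l=i+1}^{i+o_i}(x_l-x_i)-\sum_{l=1}^{b_i}(x_i-x_l)\ \le\sum_{v_l\in N^+(v_i)}(x_l-x_i)=\begin{cases}0,&i\ne z,\\o_z+b_z,&i=z.\end{cases}\tag{3}$$
Let $\mu_i=(x_1+\dots+x_i)/i$, and let $d_w$ be the out-degree of $w$. By (2),
$$\gamma(D)=x_n-Px(w)\le x_n-\mu_{d_w}\le x_n.\tag{4}$$

For any sequence $y$, write $y'_s=y_{s+1}-y_s$. We will use the identity
$$\sum_{l=1}^b(y_i-y_l)=\sum_{s<i}\min(s,b)\,y'_s\qquad(0\le b\le i).\tag{5}$$

## 3. Schemes and the proof of Theorem 2

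A *scheme* is a list of integers $\sigma=(z;e_z,\dots,e_{n-1})$ with $1\le z\le n-1$ and $1\le e_i\le i$. Its *cost* is $\sum(e_i-1)$. Its *profile* is the nondecreasing sequence $y$ defined by
$$y_1=\dots=y_z=0,\qquad y_{z+1}=e_z,\qquad y_{i+1}=y_i+\sum_{l<e_i}(y_i-y_l)\quad(z<i<n).$$
Its *value* is $F(\sigma)=y_n$. Since $y_{i+1}\le e_iy_i$ for $i>z$, we have
$$F(\sigma)\le\prod e_i.\tag{6}$$
Equality holds if $z=2$ and all $e_i\le3$.

On $H(e;S)$, the profile $y$ of $(2;e)$ satisfies the hypotheses of (2) with $u=v_2$ and $w=v_n$. Hence
$$\gamma(H(e;S))\ge y_n-\frac1{|S|}\sum_{l\in S}y_l.\tag{7}$$

The *scheme of $D$* has the index $z$ of Section 2 and entries $e_i=b_i+1$. Its cost is at most $m-n$, because $o_i\ge1$ and $d_w\ge1$.

**Lemma 3.** Let $y$ be the profile of the scheme of $D$. Then $x'_i\le y'_i$ for all $i<n$.

Suppose moreover that $x_n=y_n$, $z=2$, $e_2=2$, and $e_i\ge3$ for $i\ge3$. Then $x=y$ and $D=H(e;S)$ for some $S$.

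*Proof.* For $i<z$ both increments vanish. By (3), $x'_z\le1+b_z/o_z\le e_z$. For $i>z$, (3) and (5) give $x'_i\le\sum_{s<i}\min(s,b_i)x'_s$, and $y$ satisfies this relation with equality. The first claim follows by induction.

Under the further hypotheses all increments agree. Thus $x=y$ and $0=x_1=x_2<x_3<\dots<x_n$. Harmonicity gives $N^+(v_1)=\{v_2\}$.

The $o_2$ forward neighbours of $v_2$ have values at least $x_3=2$, and these values sum to $o_2+1$. So $N^+(v_2)=\{v_1,v_3\}$.

For $3\le i<n$ we have $x'_i=\sum_{l\le b_i}(x_i-x_l)$. Hence $o_i=1$ and (3) is an equality. Since $b_i\ge2$, this forces $N^+(v_i)=\{v_1,\dots,v_{b_i},v_{i+1}\}$. ∎

Let $X$ be the profile of $(2;2,3,\dots,n-1)$, and put $\bar X_d=(X_1+\dots+X_d)/d$. For $i\ge3$ we have $X_{i+1}=iX_i-(i-1)\bar X_{i-1}$. Induction gives
$$X_1=X_2=0,\qquad X_i=\tfrac23L_{i-1}\ \ (i\ge3),\qquad\bar X_d=\tfrac23L_{d-2}\ \ (d\ge1).\tag{8}$$

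For $3\le k\le n-1$, put $p=\frac23L_{k-3}$ and $c=\frac23(k-2)!$. Then $\bar X_{k-1}=p$, $\bar X_k=p+c$ and $X_k=p+kc$. So if a profile $y$ agrees with $X$ up to index $k$, then for $i\ge k$,
$$\begin{aligned}e_i=k&\ \Longrightarrow\ y_{i+1}-p=k(y_i-p),\\ e_i=k+1&\ \Longrightarrow\ y_{i+1}-p-c=(k+1)(y_i-p-c).\end{aligned}\tag{9}$$

**Lemma 4.** Let $3\le k\le n-1$, and suppose $b_i\le k-1$ for all $i<n$. Let $Y$ be the profile of $(2;e^{(k)})$. For $1\le d\le n-1$,
$$x_n-\mu_d\le Y_n-(Y_1+\dots+Y_d)/d.$$
If equality holds, then $x=Y$ and $D=H(e^{(k)};S)$ for some $S$.

*Proof.* Let $y$ be the profile of the scheme of $D$. Every profile has $y_3\le2$, while $Y'_1=0$ and $Y'_2=2$. Thus for every $b\ge0$,
$$\sum_{s\le2}\min(s,b)y'_s\le\sum_{s\le2}\min(s,b)Y'_s.\tag{10}$$

We claim that $y'_i\le Y'_i$ for $i\ge3$. If $i\le z$, then $y'_i\le i<4\cdot3^{i-3}\le Y'_i$. If $i>z$, the claim follows inductively from (5), (10) and $e_i\le\min(i,k)$. Now (5) with $i=n$ and $b=d$, together with (10) and Lemma 3, proves the inequality.

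Equality forces $x=y$, $y_3=2$, and $y'_i=Y'_i$ for all $i\ge3$. Then $z\le2$ and $4=y'_3\le2y_3-y_2$. So $y_2=0$, $z=2$ and $y=Y$. As $Y$ is strictly increasing from index 2, the recurrence determines $e=e^{(k)}$. Apply Lemma 3. ∎

**Proof of Theorem 2.** By (4), Lemma 4 with $d=1$, and (9),
$$\gamma(D)\le Y_n=p+k^{n-k+1}c.$$
This is the stated bound. Equality requires $D=H(e^{(k)};S)$ and $Px(w)=0$, so $S\subseteq\{1,2\}$. These digraphs attain the bound by (7).

For $k=2$, (4), Lemma 3 and (6) give $\gamma(D)\le2^{n-2}$. By (7), $H(e^{(2)};\{1\})$ attains this. ∎

## 4. Sparse digraphs: Theorem 1(a) and (b)

By (4) and Lemma 3, $\Gamma(n,m)$ is at most the largest value of a scheme of cost at most $m-n$. Call a scheme attaining that value *optimal*.

### Proof of (a)

Since $e_1=1$, (6) bounds the value by a product of $n-2$ positive integers $e_i$ with $\sum(e_i-1)\le m-n$. Such a product is largest when the sum equals $m-n$ and the factors differ by at most one. This gives the stated numbers.

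As $m-n<2(n-2)$, these factors in nondecreasing order have $e_2\le2$ and all $e_i\le3$. So equality holds in (6) for $(2;e)$. The digraph $H(e;\{1\})$ has $m$ arcs and attains the bound by (7). ∎

### Five operations on schemes

Fix $i\ge z$. In $F=\sum_sy'_s$, substitute $y'_l=\sum_{s<l}\min(s,e_l-1)y'_s$ successively for $l=n-1,\dots,i+1$. This gives
$$F=\sum_{s\le i}\omega_sy'_s,\qquad\omega_s=1+\sum_{i<l<n}\lambda_l\min(s,e_l-1),\tag{11}$$
where the numbers $\lambda_l>0$ depend only on $e_{i+1},\dots,e_{n-1}$. In particular, $\omega_s$ is positive and nondecreasing, and $\omega_s/s$ is strictly decreasing.

**(O1)** *If $e_i=g>q=e_{i+1}$, swapping these entries does not decrease $F$. It increases $F$ if $z=2$, $q\ge2$ and $g\ge4$.*

The result is again a scheme. The swap fixes $y_1,\dots,y_i$ and does not increase $y_{i+1}$. If $i=z$, it fixes $y_{i+2}=gq$. If $i>z$, it increases $y_{i+2}$ by
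$$(q-1)\sum_{l<g}y_l-(g-1)\sum_{l<q}y_l\ \ge0.$$
Under the extra conditions this is positive, because $y_{g-1}>y_1$. Now use (11) at index $i+1$. There $y_{i+2}$ has coefficient $\omega_{i+1}>0$, and $y_{i+1}$ has coefficient $\omega_i-\omega_{i+1}\le0$.

**(O2)** *Lowering the last entry from $d\ge2$ to $d-1$ multiplies $F$ by at least $(d-1)/d$.*

This is clear if $z=n-1$. Otherwise $F$ is the sum of the $d$ terms $y_{n-1},\,y_{n-1}-y_1,\dots,y_{n-1}-y_{d-1}$, and we delete the smallest.

**(O3)** *If $i>z$ and $e_i=q<i$, raising $e_i$ by one multiplies $F$ by at least $1+\frac1q(1-y_q/y_i)$.*

By (11), $F$ increases by $\omega_i(y_i-y_q)$. Before the change, $F\le\omega_iy_{i+1}\le\omega_iqy_i$.

**(O4)** *If $z\ge3$, passing to $(z-1;2,e_z,\dots,e_{n-1})$ raises the cost by one and multiplies $F$ by more than $4/3$.*

Use (11) with $i=z$. The old value is $e_z\omega_z$. Since $\omega_{z-1}>\frac23\omega_z$, the new value is
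$$2\omega_{z-1}+2(e_z-1)\omega_z>(2e_z-\tfrac23)\omega_z\ge\tfrac43e_z\omega_z.$$

**(O5)** *If $z=1$ and some entry is at least 3, passing to $(2;e_2,\dots,e_{n-1})$ keeps the cost and increases $F$.*

The first two increments change from $(1,e_2-1)$ to $(0,e_2)$, and $\omega_2>\omega_1$ in (11) with $i=2$.

### Proof of (b)

Here $2n-4\le m-n<R$. Let $\sigma$ be optimal.

**Step 1: the start of the scheme.** By (6), a scheme with all entries at most 3 has value at most $2\cdot3^{n-3}$. The scheme $(2;2,3,\dots,3,4)$ has cost $2n-4$ and a larger value. So the largest entry $d$ of $\sigma$ is at least 4.

By (O1), the nondecreasing rearrangement $\sigma^*$ of $\sigma$ is also optimal. We work with $\sigma^*$, whose last entry is $d$.

Operation (O5) excludes $z=1$, and (O4) followed by (O2) excludes $z\ge3$. So $z=2$. Also $e_2=2$, since otherwise we could double $F$ by raising $e_2$ and then apply (O2).

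**Step 2: two candidates.** The scheme $(2;2,3,\dots,n-1)$ has cost $R>m-n$. So there is a first index $q+1\ge3$ with $e_{q+1}<q+1$. Then $e_q=e_{q+1}=q$, and $y_l=X_l$ for $l\le q+1$. From (8) and $L_{q-1}<2(q-1)!$ we get
$$2y_{q+1}>(q+2)y_q.\tag{12}$$
This also holds for $q=2$, where $y_q=0$.

By (12), operation (O3) at $i=q+1$ multiplies $F$ by more than $(q+3)/(q+2)$. Hence the cost of $\sigma^*$ is exactly $m-n$. Also $d\le q+2$, since otherwise following this operation by (O2) would improve $\sigma^*$.

If $d\le q+1$, then $\sigma^*$ has the form $(2;A)$ with $k=q\ge3$.

Suppose $d=q+2$. If $q=2$, then (O3) at $i=3$ followed by (O2) multiplies $F$ by at least $\frac32\cdot\frac34>1$. So $q\ge3$.

If $e_{q+2}=q$, then $y_{q+2}\ge2y_{q+1}>(q+2)y_q$. Operation (O3) at $i=q+2$ then multiplies $F$ by more than
$$1+\frac{q+1}{q(q+2)}>\frac{q+2}{q+1},$$
and (O2) again gives a contradiction. So $e_{q+2}\ge q+1$, and $\sigma^*$ has the form $(2;B)$ with $k=q+1\ge4$.

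Both forms have cost $kn-\binom{k+1}2+1+\beta-n$. So their parameters $k,\alpha,\beta$ are those of the theorem.

In both forms exactly one entry equals 2 and the others are at least 3. In $\sigma$ the entry 2 must be $e_2$. Any descent in $\sigma$ would therefore allow a strict improvement by (O1). Hence $\sigma=\sigma^*$.

**Step 3: comparison.** Both profiles agree with $X$ up to index $k$. By (9),
$$F(2;A)=p+c+(k+1)^\beta(k^{\alpha+2}-1)c.$$
For $k\ge4$ we have $X_k-X_{k-1}=(k-1)c$. So the profile of $(2;B)$ has $y_{k+1}=p+(k^2-k+1)c$, and (9) gives
$$\begin{aligned}F(2;B)&=p+c+(k+1)^{\beta+1}\big(k^{\alpha-1}(k^2-k+1)-1\big)c\\&=F(2;A)+(k+1)^\beta(k^{\alpha-1}-k)c.\end{aligned}$$
Thus the optimal value and the optimal sequences are as stated. The listed digraphs have $m$ arcs and attain this value by (7).

Conversely, if $D$ is extremal, then its scheme is optimal, $x_n=y_n$, and $Px(w)=0$. Lemma 3 gives $D=H(e;S)$ with $S\subseteq\{1,2\}$. Counting arcs gives $|S|=1$. ∎

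## 5. The effect of extra forward arcs

For $0\le r\le R$ with coordinates $(a,j)$, put
$$W(r)=\frac{j\,(a+1)!}{a^2}=\frac{a+1}{a}\,j\,(a-1)!.$$
In the ordering of Section 2, define
$$\varepsilon=\sum_{i<n}(o_i-1)\in[0,R],\qquad Q_i=\sum_{l\le i}(x_i-x_l)=i(x_i-\mu_i).$$

**Proposition 5.** $Q_n\le n!/W(\varepsilon)$.

The proof uses two lemmas.

**Lemma 6.** Let $\rho_1,\dots,\rho_n$ be integers with $i<\rho_i\le n$ for $i<n$, and $\rho_n=n$. Consider the irreducible chain that moves from $i$ to a uniform element of $\{1,\dots,\rho_i\}$. Its stationary distribution $\nu$ is nonincreasing, and
$$(N-1)\nu_N=\sum_{i:\ i<N\le\rho_i}\nu_i\qquad(2\le N\le n).$$

*Proof.* We have $\nu_N=\sum_{i:\rho_i\ge N}\nu_i/\rho_i$, which is nonincreasing in $N$. Summing the stationarity equations over $l<N$ gives
$$\sum_{l<N}\nu_l=\sum_i\nu_i\frac{\min(N-1,\rho_i)}{\rho_i}=\sum_{i:\rho_i<N}\nu_i+(N-1)\nu_N.$$
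Since $\rho_i<N$ implies $i<N$, the identity follows. ∎

**Lemma 7.** Let $c_2,\dots,c_N$ be positive integers with $c_2=1$ and $c_{l+1}\le c_l+1$. Suppose that $\sum(c_l-1)=\binom{a-1}2+j-1$, where $a\ge2$ and $1\le j\le a$. Then $\prod c_l\ge j\,(a-1)!$.

*Proof.* The only ambiguity in $(a,j)$ is between $(a,a)$ and $(a+1,1)$, and these give the same bound. We use induction on $N$. The case $N=2$ is trivial.

Take a sequence with parameters $(a,j)$, chosen so that $j\le a-1$, and append a term $c$. The old sequence contains each of $1,\dots,c-1$. So its sum $\sum(c_l-1)$ is at least $\binom{c-1}2$. That sum is less than $\binom a2$, and hence $c\le a$.

If $j+c-1\le a$, the new parameters are $(a,j+c-1)$, and it suffices that $jc\ge j+c-1$. Otherwise they are $(a+1,j+c-a)$, and it suffices that
$$jc-a(j+c-a)=(a-j)(a-c)\ge0.\qquad∎$$

**Proof of Proposition 5.** Let $(a,j)$ be the coordinates of $\varepsilon$. Put $\rho_i=i+o_i$ for $i<n$, $\rho_n=n$, and $s=\rho_z-1$. Since $b_i\le i-1$, (3) gives
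$$\mu_{\rho_i}\le x_i\quad(i\ne z,n),\qquad\mu_{\rho_z}\le\frac s{s+1}.\tag{13}$$
It also gives $x'_i\le Q_i$ for $z<i<n$, so that
$$Q_{i+1}=Q_i+ix'_i\le(i+1)Q_i\qquad(z<i<n).\tag{14}$$

*Case 1: $s\ge a+1$.* Then $a\le n-2$, so $j\le a-1$. By (13), $x_{s+1}\le s$, and so $Q_{s+1}\le s^2$. The function $s^2/(s+1)!$ decreases for $s\ge2$. Thus (14) gives
$$\frac{Q_n}{n!}\le\frac{s^2}{(s+1)!}\le\frac{(a+1)^2}{(a+2)!}<\frac{a^2}{(a-1)(a+1)!}\le\frac1{W(\varepsilon)}.$$

*Case 2: $s\le a$.* Take $\nu$ from Lemma 6, and let $c_N=\#\{i:i<N\le\rho_i\}$. These integers are positive and satisfy $c_2=1$, $c_{N+1}\le c_N+1$ and $\sum_{N=2}^n(c_N-1)=\varepsilon$. Lemmas 6 and 7 give
$$(N-1)\nu_N\ge c_N\nu_{N-1},\qquad\frac{\nu_n}{\nu_1}\ge\frac{\prod c_N}{(n-1)!}\ge\frac{j\,(a-1)!}{(n-1)!}.\tag{15}$$
Stationarity of $\nu$ gives $\sum_i\nu_i(\mu_{\rho_i}-x_i)=0$. The term $i=n$ equals $-\nu_nQ_n/n$. So by (13),
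$$\frac{\nu_nQ_n}n\le\nu_z\frac s{s+1}\le\nu_1\frac a{a+1}.\tag{16}$$
Combining (15) and (16) proves the proposition. ∎

**Lemma 8.** Suppose that $\varepsilon<R$ has coordinates $(a,j)$, that $D$ contains every arc $v_i\to v_l$ with $l<i\le n$, and that $Q_n=n!/W(\varepsilon)$. Then $D\cong K(a,j)$.

*Proof.* We must be in Case 2, with equality throughout (15) and (16). Since $\nu$ is positive, equality also holds throughout (13). In particular $s=a$, $\nu_z=\nu_1$, and
$$\nu_i=\nu_{N-1}\quad\text{whenever }i<N\le\rho_i.\tag{17}$$

Taking $i=z$ and $N=a+1$ gives $\nu_a=\nu_1$. Hence $c_N=N-1$ for $2\le N\le a$, and therefore $\sum_{N>a}(c_N-1)=j-1$.

For $N>a$ this gives $c_N\le j<N-1$, and so $\nu_N<\nu_{N-1}$. Now (17) forces $c_N=1$ for $N\ge a+2$, and thus $c_{a+1}=j$. It follows that $\rho_i=i+1$ for $a\le i<n$. It also follows that exactly $j$ of $\rho_1,\dots,\rho_a$ equal $a+1$, and that the others equal $a$.

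Next, $x_a<x_{a+1}<\dots<x_n$. To see this, note that $z\le a$ and $x'_z>0$. For $l\ge a$ with $z<l<n$, equality in (13) reads $\mu_{l+1}=x_l$, which gives $x'_l=Q_l>0$.

Finally, equality in (13) forces the values of the forward neighbours of $v_i$ to sum to $x_{i+1}+\dots+x_{\rho_i}$. Since $\rho_i\ge a$, these neighbours are exactly $v_{i+1},\dots,v_{\rho_i}$. Thus $D\cong K(a,j)$. ∎

The last lemma will show that nothing is gained by trading arcs leaving $w$ for forward arcs.

**Lemma 9.** The function $W$ is strictly increasing. If $0\le t\le n-2$ and $0\le r\le R-t$, then
$$(n-1-t)\,W(r+t)\ge(n-1)\,W(r).$$

*Proof.* Group the steps $r\to r+1$ into blocks according to the coordinate $a$ of $r$. For $a\le n-2$, label the $a-1$ steps of block $a$, in order, by $1,\dots,a-2,a$. Label the steps of block $n-1$ by $1,\dots,n-2$.

A step with label $q$ multiplies $W$ by at least $1+1/q$. This is an equality except at the last step of a block $a\le n-2$, where the factor is
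$$\frac{a^2(a+2)}{(a+1)^2(a-1)}>\frac{a+1}a.$$
In particular, $W$ is strictly increasing.

Consider $t$ consecutive steps, and let $1\le q\le n-2$. We claim that at most $n-1-q$ of them have label at least $q$.

If all such steps lie in one block, their labels are distinct elements of $[q,n-2]$, and the claim holds. Otherwise, such steps occur in two blocks $a<a'$, and $a'\ge q+1$. The first $q-1$ steps of block $a'$ then have labels $1,\dots,q-1$ and are among our $t$ steps. This leaves at most $t-(q-1)\le n-1-q$ others.

By the claim, the $l$-th largest of the $t$ labels is at most $n-1-l$. Hence
$$\frac{W(r+t)}{W(r)}\ge\prod_{l=1}^t\frac{n-l}{n-1-l}=\frac{n-1}{n-1-t}.\qquad∎$$

## 6. Dense digraphs: Theorem 1(c) and (d)

Let $g$ be the number of absent arcs $v_i\to v_l$ with $l<i<n$. Counting forward arcs, backward arcs and arcs leaving $w$ gives
$$m=\binom n2+d_w+\varepsilon-g.\tag{18}$$

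### Proof of (c)

The listed digraphs have $m$ arcs. By (7) and (8), their principal ratio is at least $\frac23(L_{n-1}-L_{d-2})$.

Suppose first that $d_w\ge d$. By (4) and Lemma 4 with $k=n-1$,
$$\gamma(D)\le x_n-\mu_d\le X_n-\bar X_d=\tfrac23(L_{n-1}-L_{d-2}).$$
Equality forces $x=X$ and $D=H(e^{(n-1)};S)$. Counting arcs gives $|S|=d$, and equality in (4) says that $S$ indexes $d$ smallest terms of $X$. As $X_1=X_2<X_3<\dots<X_n$, these are exactly the listed digraphs.

Now suppose that $d_w<d$. Then $\varepsilon\ge1$ by (18). Proposition 5 and Lemma 9 give $Q_n\le n!/W(1)=\frac38n!$.

Since $x_{z+1}\le z$, we have $Q_{z+1}\le z^2\le\frac23(z+1)!$. By (14), $Q_l\le\frac23\,l!$ for all $l$. Using $\mu_l-\mu_{l-1}=Q_l/(l(l-1))$, we get
$$\mu_{n-1}\le\tfrac23\sum_{l=2}^{n-1}(l-2)!\le\tfrac23(n-2)!.$$
Therefore
$$\gamma(D)\le x_n=\mu_{n-1}+\frac{Q_n}{n-1}\le\Big(\frac23+\frac{3n}8\Big)(n-2)!<\frac{2n}3(n-2)!.$$
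The right side equals $\frac23(L_{n-1}-L_{n-3})$, which is at most $\frac23(L_{n-1}-L_{d-2})$. So $D$ is not extremal. ∎

### Proof of (d)

*Upper bound.* Put $t=n-1-d_w\in[0,n-2]$. By (18), $\varepsilon=r+t+g$. By (4), Proposition 5 and Lemma 9,
$$\gamma(D)=\frac1{d_w}\sum_{v_l\in N^+(w)}(x_n-x_l)\le\frac{Q_n}{d_w}\le\frac{n!}{d_wW(\varepsilon)}\le\frac{n!}{d_wW(r+t)}\le\frac{n!}{(n-1)W(r)}.\tag{19}$$
The last expression is the stated value.

*Uniqueness.* If $r=R$, then $D$ is the complete digraph $K(n-1,n-1)$. So let $r<R$, and suppose that equality holds throughout (19). Since $W$ is strictly increasing, $g=0$.

If $t>0$, equality in the first inequality gives some $l<n$ with $x_l=x_n$. Then $l>z$, and $x$ is harmonic and maximal at $v_l$. So $v_l$ has no arc to $u$, contradicting $g=0$.

Thus $t=g=0$ and $\varepsilon=r$. Lemma 8 gives $D\cong K(a,j)$.

*Attainment.* Add a loop at every vertex of $K(a,j)$. The resulting walk is the chain of Lemma 6 with $\rho_i=d^+(v_i)+1$. That lemma gives
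$$\nu_1=\dots=\nu_a,\qquad\nu_{a+1}=\frac ja\nu_a,\qquad\nu_N=\frac{\nu_{N-1}}{N-1}\quad(N\ge a+2).$$
The stationary distribution without the loops is proportional to $\nu_i(1-1/\rho_i)$. Since $\rho_a=a+1$ and $\rho_n=n$,
$$\frac{\pi(v_a)}{\pi(v_n)}=\frac a{a+1}\cdot\frac n{n-1}\cdot\frac{(n-1)!}{j\,(a-1)!}=\frac{n!}{(n-1)W(r)}.$$
This completes the proof of Theorem 1. ∎

## References

1. S. Aksoy, F. Chung and X. Peng, *Extreme values of the stationary distribution of random walks on directed graphs*, Adv. in Appl. Math. 81 (2016); arXiv:1602.01162.
2. F. Chung, *Laplacians and the Cheeger inequality for directed graphs*, Ann. Comb. 9 (2005), 1–19.
3. L. Addario-Berry, B. Balle and G. Perarnau, *Diameter and stationary distribution of random $r$-out digraphs*, arXiv:1504.06840.
4. X. S. Cai and G. Perarnau, *Minimum stationary values of sparse random directed graphs*, arXiv:2010.07246.
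5. M. Tait and J. Tobin, *Characterizing graphs of maximum principal ratio*, arXiv:1511.06378.
6. L. Liu and C. He, *Revisiting the maximum principal ratio of graphs*, arXiv:2106.10967.
7. D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002.
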